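\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conclusion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Discrete points of H\"older cylinders]{H\"older cylinder flows\\ whose set of discrete points\\ has the largest possible dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every irrational $\alpha$ we find a critical exponent $\g_*(\alpha)$ such that a transitive cylindrical transformation $(x,t)\mapsto(x+\alpha,t+f(x))$ with $\g$-H\"older $f$ can have discrete orbits if $\g<\g_*(\alpha)$, and cannot if $\g>\g_*(\alpha)$. For every $\g<\g_*(\alpha)$ we compute the maximal Hausdorff dimension of the set of points with discrete orbits. It never exceeds $2-\g$, and it equals $2-\g$ whenever the Diophantine type of $\alpha$ is less than $1/\g$. The critical exponent vanishes exactly for Liouville numbers. For continuous $f$ we characterize the sets that can consist of points with discrete orbits.
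\end{abstract}
\maketitle

\section*{Introduction}
Besicovitch \cite{Be} found that dense orbits and closed discrete orbits can coexist for a \emph{cylindrical transformation}, or \emph{cylinder},
\[
 T_f\colon\T\times\R\ni(x,t)\mapsto(x+\alpha,\,t+f(x))\in\T\times\R,
\]
where $\alpha$ is irrational and the \emph{cocycle} $f$ is continuous. Such cylinders and cocycles now bear his name. The points with discrete orbits form a set $\D(f)\times\R$. It is meagre and of measure zero, so one asks for its dimension.

Fr\k aczek and Lema\'nczyk \cite{FL} obtained $\dim_H\D(f)\geq1/2$ for almost every $\alpha$, and Dymek \cite{Dy} obtained $\dim_H\D(f)=1$ for every irrational $\alpha$. Later Kochergin \cite{Ko3} showed that the ergodic sums can grow at any prescribed sublinear rate on a set of dimension one. These results concern continuous cocycles. For H\"older cocycles less is known. In \cite{FL}, $\g$-H\"older Besicovitch cocycles are built for $\g<1/(a+a^2)$ when the denominators of $\alpha$ satisfy $q_{n+1}=O(q_n^a)$. Kochergin \cite{Ko1,Ko2} constructed, for each $\g\in(0,1)$, a rotation and a $\g$-H\"older Besicovitch cocycle over it with $\dim_H\D(f)\geq1-\g$. This is the best estimate known to us.

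Three questions remain. Can $1-\g$ be exceeded? Which rotations carry $\g$-H\"older Besicovitch cocycles? What is the largest dimension over a given rotation? We show that $1-\g$ is never exceeded. From the continued fraction of an arbitrary irrational $\alpha$ we then compute numbers $\g_*(\alpha)$ and $\Delta(\alpha,\g)$, and prove the following (Conclusion \ref{main}).
\begin{itemize}
\item If $\g<\g_*(\alpha)$, the maximum of $\dim_H\D(f)$ over all $\g$-H\"older Besicovitch cocycles is attained and equals $\Delta(\alpha,\g)>0$.
\item If $\g>\g_*(\alpha)$, there are no such cocycles.
\end{itemize}
If $\tau$ is the Diophantine type of $\alpha$, then $1/\tau\leq\g_*(\alpha)\leq1/\sqrt\tau$. The dimension $1-\g$ is reached for every $\g<1/\tau$ and for no $\g>1/\tau$. In particular, for almost every $\alpha$ the maximum is exactly $1-\g$ for all $\g\in(0,1)$, and H\"older Besicovitch cocycles exist if and only if $\alpha$ is not a Liouville number. The only exponent we do not settle is $\g=\g_*(\alpha)$, when this lies in $(0,1)$. There both existence and nonexistence occur. We also bring Dymek's theorem to a final form: a set lies in $\D(f)$ for some continuous Besicovitch cocycle if and only if it lies in an $F_\sigma$ set of measure zero.

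Section 1 contains the preliminaries, the bound $1-\g$ and the continuous case. The numbers $\g_*$ and $\Delta$ are defined in Section 2. In Sections 3 and 4 we construct the cocycle and a set of its discrete points. Section 5 estimates the dimension of this set and shows that no cocycle does better. Section 6 relates the answer to the Diophantine type.

\section{Cylindrical transformations}
Let $T$ be a uniquely ergodic homeomorphism of a compact metric space $X$, with invariant probability measure $\mu$, and let $f\colon X\to\R$ be continuous. The iterates of $T_f(x,t)=(Tx,t+f(x))$ are $T_f^m(x,t)=(T^mx,t+f^{(m)}(x))$, where
\[
 f^{(m)}=\sum_{j=0}^{m-1}f\circ T^j,\qquad f^{(-m)}=-f^{(m)}\circ T^{-m}\qquad(m\geq0).
\]
We put
\begin{align*}
 \D(f)&=\{x: |f^{(m)}(x)|\to\infty\text{ as }|m|\to\infty\},\\
 \D^+(f)&=\{x: |f^{(m)}(x)|\to\infty\text{ as }m\to+\infty\}\supset\D(f).
\end{align*}
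Over a minimal rotation of a torus, the orbit of $(x,t)$ is closed and discrete exactly when $x\in\D(f)$. Transitivity never has to be checked separately:

\begin{thm}[{\cite{LM}; see \cite[Proposition 1]{FL}}]
Over a minimal rotation of a torus, a continuous cocycle $f$ is Besicovitch if and only if it has average zero and $\D(f)\neq\emptyset$.
\end{thm}

Our upper bounds use the compact sets
\[
 H(f,m_0)=\{x: f^{(m)}(x)\geq0\text{ for all }m\geq0,\ \ f^{(m)}(x)\geq1\text{ for all }m\geq m_0\},
\]
which increase with $m_0$. If $x\in\D^+(f)$, then $f^{(m)}(x)$ tends to $+\infty$ or to $-\infty$, since $f$ is bounded. Moving $x$ to a time at which this sequence attains its minimum, respectively maximum, we see that
\begin{equation}\label{cover}
 \D^+(f)\subset\bigcup_{j\geq0}\ \bigcup_{m_0\geq1}T^{-j}\bigl(H(f,m_0)\cup H(-f,m_0)\bigr).
\end{equation}

\begin{lem}\label{visits}
If $H=H(f,m_0)$ is nonempty, then $\mu(H)\leq m_0\int f\,d\mu$.
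\end{lem}
\begin{proof}
Since $f^{(m)}/m\to\int f\,d\mu$ everywhere, the integral is nonnegative. If $\mu(H)>0$, the ergodic theorem gives $x\in H$ whose visiting times $0=t_0<t_1<\cdots$ to $H$ satisfy $i/t_i\to\mu(H)$. As $t_{i+m_0}-t_i\geq m_0$, we have $f^{(t_{jm_0})}(x)\geq j$. Divide by $t_{jm_0}$ and let $j\to\infty$.
\end{proof}

Write $\cN(H,\delta)$ for the least number of balls of radius $\delta$ covering $H$, and $\dim_P$ for the packing dimension. The next estimate is in the spirit of the bound of Peres and Ralston \cite{PR} for heavy sets of indicator functions.

\begin{thm}\label{general}
Let $T$ be a minimal rotation of $\T^d$, and let $f$ be $\g$-H\"older of average zero, $0<\g\leq1$. Then $\cN(H(f,m_0),\delta)=O(\delta^{\g-d})$ for each $m_0$, and
\[
 \dim_H\D^+(f)\leq\dim_P\D^+(f)\leq d-\g .
\]
\end{thm}
\begin{proof}
Let $L$ be the H\"older constant. Since $T$ is an isometry, the $\delta$-neigh\-bour\-hood of $H(f,m_0)$ lies in $H(f+L\delta^\g,m_0)$. By Lemma \ref{visits} its measure is at most $m_0L\delta^\g$. This proves the first claim, and \eqref{cover} gives the second.
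\end{proof}

\subsection{Continuous cocycles}
There are compact null subsets of $\T$ of dimension one. So the following theorem contains the main result of \cite{Dy}, together with growth rates of the kind obtained in \cite{Ko3}. The choice of weights and times in the proof follows \cite{Ko3} and \cite[Theorem 1]{Mo}.

\begin{thm}
Let $T$ be uniquely ergodic. A set $E\subset X$ lies in $\D(f)$ for some continuous $f$ of average zero if and only if it lies in an $F_\sigma$ set of measure zero. In that case, given positive $\e_m\to0$, one can choose $f$ so that for every $x\in E$ we have $f^{(m)}(x)/m\geq\e_{|m|}$ for all large $|m|$.
\end{thm}
\begin{proof}
Necessity follows from \eqref{cover} and Lemma \ref{visits}. Conversely, let $E\subset\bigcup_kE_k$ with $E_k$ compact, null and increasing. We may assume $m\e_m\to\infty$. Suppose that continuous $f_1,\dots,f_{k-1}$ of average zero have been chosen. Take $N_k>N_{k-1}$ such that
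\[
 \e_{|m|}\leq2^{-k-1}\quad\text{and}\quad\Bigl|\sum_{j<k}f_j^{(m)}\Bigr|\leq2^{-k-2}|m|\qquad\text{for }|m|\geq N_k .
\]
The set $\bigcup_{|i|\leq N_k}T^iE_k$ is compact and null. Choose a continuous $\chi\colon X\to[0,1]$ equal to $1$ on it, with $\eta=\int\chi\,d\mu\leq1/5$, and put $f_k=2^{-k}(\chi-\eta)/(1-\eta)$. Then $-2^{-k-2}\leq f_k\leq2^{-k}$, so $f=\sum_kf_k$ is continuous and has average zero. If $x\in E_k$ and $N_k\leq|m|\leq N_{k+1}$, then
\[
 f^{(m)}(x)/m\geq-2^{-k-2}-2^{-k-2}+\sum_{j>k}2^{-j}=2^{-k-1}\geq\e_{|m|}.\qedhere
\]
\end{proof}

\section{Resonances}\label{s:res}
From now on $Tx=x+\alpha$ on $\T$, and $\|\cdot\|$ is the distance to the nearest integer. Let $p_n/q_n$ be the convergents of $\alpha$, and put $\zeta_n=q_n\alpha-p_n$ and $l_n=\log q_n$. We recall from \cite{Kh} that $q_n$ grows at least exponentially and that
\begin{equation}\label{cf}
 \frac1{2q_{n+1}}<|\zeta_n|<\frac1{q_{n+1}},\qquad \|m\alpha\|\geq|\zeta_n|\quad\text{for }0<m<q_{n+1}.
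\end{equation}

Given $\g\in(0,1)$ and $n_0\geq2$, put $b_{n_0}=0$ and define, for $n\geq n_0$,
\begin{equation}\label{rec}
 d_n=\frac{l_n-b_n}{\g},\qquad a_n=(l_{n+1}-d_n)^+,\qquad b_{n+1}=b_n+a_n .
\end{equation}
As Lemma \ref{growth} will show, $e^{b_n}$ is a height that an escaping orbit is forced to reach at time $q_n$. Call $n$ \emph{resonant} if $a_n>0$. Call the pair $(\g,n_0)$ \emph{admissible} if $d_n\geq l_n$, equivalently $b_n\leq(1-\g)l_n$, for all $n\geq n_0$. Since $b_{n+1}$ is an increasing function of $b_n$, admissibility persists when $n_0$ is increased. The \emph{critical exponent} is
\[
 \g_*(\alpha)=\sup\{\g\in(0,1):(\g,n_0)\text{ is admissible for some }n_0\},\qquad\sup\emptyset=0 .
\]

Let $(\g,n_0)$ be admissible. The sequence $d_n$ is nondecreasing, because $\g(d_{n+1}-d_n)=\min(d_n,l_{n+1})-l_n$. Also $l_{n+1}-l_n/\g\leq b_{n+1}\leq(1-\g)l_{n+1}$, whence
\begin{equation}\label{type}
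 l_{n+1}\leq l_n/\g^2 .
\end{equation}
Let $A$ be the union of the disjoint intervals $(d_n,l_{n+1})$ over resonant $n$. With $|\cdot|$ denoting Lebesgue measure, put for $u\geq0$
\[
 b(u)=|A\cap[0,u]|,\qquad r(u)=(1-\g)u-b(u),\qquad r_*(u)=\inf_{w\geq u}r(w).
\]
Then $b(l_n)=b(d_n)=b_n$. For $\g<\g_*(\alpha)$ and large $n_0$ we define
\begin{equation}\label{Delta}
 \Phi(u)=b(u)+r_*(u),\qquad \Delta(\alpha,\g)=\liminf_{u\to\infty}\frac{\Phi(u)}u .
\end{equation}
The next lemma justifies this definition.

\begin{lem}\label{arith}
Let $\g<\g'$ and let $(\g',n_0)$ be admissible. Choose $\e\in(0,1)$ with $1+2\e\leq\g'/\g$. For the sequences \eqref{rec} of the pair $(\g,n_0)$, let
\[
 R=\{n\geq n_0: l_{n+1}\geq d_n-\e l_n\},
\]
a set which contains all resonant indices. Then:
\begin{enumerate}
\item[(i)] $d_n\geq(1+2\e)l_n$ and $r(u)\geq(\g'-\g)u$. In particular, $r_*(u)=r(w)$ for some $w$ with $u\leq w=O(u)$.
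\item[(ii)] $l_{n+1}-a_n\geq(1+\e)l_n$ for $n\in R$. In particular, $l_n$ grows geometrically along $R$.
\item[(iii)] There are $\theta\in(2/3,1)$, $\lambda>1+1/\g$ and a nondecreasing sequence $\sigma_n\asymp l_n^\theta$ such that $\sigma_{n+1}\geq\lambda\sigma_n$ for $n\in R$.
\item[(iv)] $\Delta(\alpha,\g)$ does not change when $n_0$ is increased.
\end{enumerate}
\end{lem}
\begin{proof}
Mark the sequences of $(\g',n_0)$ with primes and let $y_n=b_n'-b_n$. Then
\begin{equation}\label{compare}
 d_n-d_n'=y_n/\g+(\g'/\g-1)d_n'\geq y_n/\g+2\e l_n .
\end{equation}
By induction $a_n\leq a_n'$, so $y_n$ is nonnegative and nondecreasing. Hence $d_n\geq(1+2\e)l_n$ and $b_n\leq(1-\g')l_n$. On $[l_n,l_{n+1}]$ the function $b(u)=b_n+(u-d_n)^+$ is convex, so $b(u)\leq(1-\g')u$ everywhere. This proves (i). Part (ii) follows, since $l_{n+1}-a_n=\min(l_{n+1},d_n)$.

Put $\Lambda=1+1/\g$. For $n\in R$ we have $a_n\leq l_{n+1}-d_n+\e l_n$ and $a'_n\geq l_{n+1}-d_n'$, so \eqref{compare} gives $y_{n+1}\geq\Lambda y_n+\e l_n$. The sequence $z_n=y_n+\e l_n/(2\Lambda)$ is nondecreasing, comparable to $l_n$ and at most $2l_n$. For $n\in R$,
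\[
 z_{n+1}\geq\Lambda z_n+\e l_n/2\geq(\Lambda+\e/4)z_n .
\]
So (iii) holds with $\sigma_n=z_n^\theta$ and $\theta$ close to $1$.

Finally, let hats refer to a larger initial index. Then $\hat b_n\leq b_n$ and $\hat A\subset A$. The difference $b_n-\hat b_n$ is unchanged at a nonresonant step and is multiplied by at most $\Lambda$ at a resonant one. Thus it is $O(\sigma_n)$, and $b(u)-\hat b(u)=O(u^\theta)$ by \eqref{type}. By (i), $\Phi(u)-\hat\Phi(u)=O(u^\theta)$.
\end{proof}

\section{Construction of a Besicovitch cylinder}
As in \cite{FL} and \cite{Dy}, the cocycle is a series of coboundaries whose later terms push an orbit in one direction and outweigh the earlier ones. Here the terms need not be periodic. They are fitted to an arbitrary compact set that stays away from itself during suitable windows of time.

\begin{thm}\label{cocycle}
Let $0<\g<1$ and let $K\subset\T$ be compact and nonempty. Suppose that positive integers $N_k,L_k$ and positive numbers $\beta_k$ satisfy, for all large $k$,
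\begin{gather*}
 20N_k\leq L_k\leq N_{k+1},\qquad\beta_{k+1}L_k=10\beta_kN_k,\\
 \dist(K+m\alpha,K)\geq\beta_k^{1/\g}\qquad\text{for }N_k\leq m\leq4L_k .
\end{gather*}
Then there is a $\g$-H\"older cocycle $f$ of average zero such that $f^{(m)}\to\pm\infty$ uniformly on $K$ as $m\to\pm\infty$.
\end{thm}
\begin{proof}
Dropping initial terms, we assume the hypotheses for all $k\geq1$. Let $\eta_k=\beta_k^{1/\g}$ and
\begin{gather*}
 g_k(y)=\max_{0\leq j\leq2L_k}\bigl(1-\dist(y-j\alpha,K)/\eta_k\bigr)^+,\\
 h_k(y)=g_k(y+2N_k\alpha)-g_k(y-2N_k\alpha),\qquad f=\sum_{k\geq1}\beta_kh_k .
\end{gather*}
Since $\beta_{k+1}\leq\beta_k/2$, the series converges uniformly and $f$ has average zero. If $\|x-y\|=s$, then
\[
 |f(x)-f(y)|\leq2\sum_k\eta_k^\g\min(1,s/\eta_k)=O(s^\g),
\]
because the parts with $\eta_k\geq s$ and with $\eta_k<s$ are both dominated by geometric series. Each $h_k^{(m)}(y)$ is a difference of two values of $g_k^{(4N_k)}$, so $|h_k^{(m)}|\leq4N_k$.

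Let $x\in K$. Then $g_k(x+m\alpha)=1$ for $0\leq m\leq2L_k$. By the separation hypothesis, $g_k(x+m\alpha)=0$ for $-2L_k\leq m\leq-N_k$. Consequently
\[
 h_k(x+m\alpha)=1\ \text{ for }|m|\leq N_k,\qquad h_k(x+m\alpha)\geq0\ \text{ for }|m|\leq L_k .
\]
Note that $\beta_{k+1}N_{k+1}\geq10\beta_kN_k$. Let $L_k\leq|m|\leq L_{k+1}$. In $\operatorname{sign}(m)f^{(m)}(x)$, the terms of index greater than $k+1$ are nonnegative, and the term of index $k+1$ is at least $\beta_{k+1}L_k$. Hence
\[
 \operatorname{sign}(m)f^{(m)}(x)\geq\beta_{k+1}L_k-4\sum_{j\leq k}\beta_jN_j\geq\Bigl(10-\frac{40}9\Bigr)\beta_kN_k\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{Discrete orbits}\label{s:disc}
Fix $\g<\g_*(\alpha)$ and the data of Lemma \ref{arith}. We build a set $K=K_1+K_2$ to which Theorem \ref{cocycle} applies. The set $K_1$ is a random Cantor set and accounts for the term $r_*$ in \eqref{Delta}. The set $K_2$ is arithmetic and accounts for the term $b$. Implied constants, and the positive constants $c,C$, may depend on all the fixed data. By \eqref{type}, $l_{n+1}\asymp l_n$.

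\subsection{Free times}
Fix $n_1\geq n_0$ such that $\sigma_n<\e l_n$ for $n\geq n_1$. For $n\in R$ with $n\geq n_1$, call $[l_n,\,l_n+a_n+\sigma_n]$ a \emph{pause}. By Lemma \ref{arith}(ii) it lies in $[l_n,l_{n+1})$. Let $P$ be the union of the pauses, and call a real number $m\geq1$ \emph{free} if $\log m\notin P$. Put
\[
 v(t)=\frac{|[0,t]\setminus P|}\g,\qquad\psi(m)=\exp\bigl(-v(\log m)+(\log m)^{2/3}\bigr).
\]
Observe that $\psi(m')\asymp\psi(m)$ when $m'/m\in[1/2,2]$. By Lemma \ref{arith}(iii),
\[
 \sum_{j\in R,\ j<n}\sigma_j\leq\frac{\sigma_n}{\lambda-1}=\kappa\g\sigma_n,\qquad\text{where }\kappa=\frac1{\g(\lambda-1)}<1 .
\]
Adding up the lengths of the pauses, we get for $n\geq n_1$
\begin{gather}
 d_n-\kappa\sigma_n\leq v(l_n)\leq d_n+O(1),\label{v1}\\
 t=\g v(t)+b_{n+1}+O(\sigma_n)\qquad\text{for }t\in[l_n,l_{n+1})\setminus P.\label{v2}
\end{gather}

\begin{lem}\label{free}
As $m\to\infty$ through free integers, with $q_n\leq m<q_{n+1}$, we have $\psi(m)=o\bigl(m/(q_nq_{n+1})\bigr)$ and $\psi(m)=o(\|m\alpha\|)$.
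\end{lem}
\begin{proof}
By \eqref{v1} and $\theta>2/3$, we have $\psi(m)\leq\exp(-d_n+\kappa\sigma_n+o(\sigma_n))$. On the other hand $m/(q_nq_{n+1})\geq\exp(-d_n+\sigma_n)$. For $n\in R$ this holds because $m\geq q_ne^{a_n+\sigma_n}$, and for $n\notin R$ because $l_{n+1}<d_n-\e l_n$. The first claim follows.

If $m\leq q_{n+1}/2$, then $m|\zeta_n|/q_n\leq1/(2q_n)$, and so
\[
 \|m\alpha\|\geq\dist(m\alpha,q_n^{-1}\Z)=m|\zeta_n|/q_n\geq m/(2q_nq_{n+1}).
\]
If $m>q_{n+1}/2$, then $\|m\alpha\|>1/(2q_{n+1})$, while \eqref{v1} for $n+1$ and Lemma \ref{arith}(i) give $\psi(m)\leq q_{n+1}^{-1-2\e+o(1)}$. Both cases give the second claim.
\end{proof}

\subsection{The set $K_1$}
Fix $\theta<\theta_1<\theta_2<1$. For $i\geq1$ let $u_i$ be the largest solution of
\[
 r(u)=(i+i^{\theta_1})\log2 .
\]
The function $r$ has slope $-\g$ on $A$ and slope $1-\g$ elsewhere, and $r(u)\asymp u$. Therefore
\begin{equation}\label{ui}
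 r_*(u_i)=r(u_i),\qquad u_i\notin A,\qquad u_i\asymp i,\qquad u_{i+1}-u_i\geq\frac{\log2}{1-\g}.
\end{equation}
Since $r_*$ is nondecreasing, the number $i(u)=\#\{i:u_i\leq u\}$ satisfies, for large $u$,
\begin{equation}\label{iu}
 r_*(u)-Cu^{\theta_1}\leq i(u)\log2\leq r_*(u)-cu^{\theta_1}.
\end{equation}

Let $U\geq l_{n_1}$ be a large constant. Let $I$ be the set of those $i$ for which $u_i\geq U$ and
\begin{equation}\label{buffer}
 \text{for each }n\geq n_0,\quad u_i<d_n-l_n^{\theta_2}\quad\text{or}\quad u_i>l_{n+1}+l_n^{\theta_2}.
\end{equation}
By \eqref{ui}, a given $n$ excludes $O(l_n^{\theta_2})$ indices $i$, all with $u_i\geq cl_n$. A large $n\notin R$ excludes none. So Lemma \ref{arith}(ii) and \eqref{iu} give
\begin{equation}\label{count}
 \#\{i\in I:u_i\leq u\}\log2=r_*(u)+O(u^{\theta_2}).
\end{equation}
As $2^{-1/(1-\g)}<1/2$, there is $c_0\in(0,1)$, depending only on $\g$, such that
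\begin{equation}\label{tail}
 (1+c_0)\sum_{j>i}e^{-u_j}\leq(1-c_0)e^{-u_i}\qquad\text{for all }i.
\end{equation}

Let $\Omega=\{0,1\}^I$ carry the fair Bernoulli measure $\nu$. For each $i\in I$ and each word $\omega_{<i}=(\omega_j)_{j\in I,\,j<i}$ take a random number $\xi(i,\omega_{<i})$, uniformly distributed in $[e^{-u_i},(1+c_0)e^{-u_i}]$. Let all these numbers be independent, and set
\[
 X(\omega)=\sum_{i\in I}\omega_i\,\xi(i,\omega_{<i}).
\]

\begin{lem}\label{random}
There are a choice of $\xi$ and a compact $\Omega_0\subset\Omega$ with $\nu(\Omega_0)\geq1/2$ such that $K_1=X(\Omega_0)$ satisfies $\dist(K_1+m\alpha,K_1)\geq\psi(m)$ for all large free integers $m$.
\end{lem}
\begin{proof}
Let $n$ be large. Split the free integers of $[q_n,q_{n+1})$ into $O(l_n)$ blocks, each contained in $[N,2N]$, where $N$ is its least element. Call $\omega$ \emph{bad} for a block if
\begin{equation}\label{bad}
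 \|X(\omega')-X(\omega)-m\alpha\|<\psi(m)
\end{equation}
for some $\omega'\in\Omega$ and some $m$ in the block. We fix $\omega$ and a block, and estimate the probability of this event. Put $w=\max(v(\log N),l_{n+1})$.

Suppose that \eqref{bad} holds. By Lemma \ref{free} and \eqref{cf},
\[
 |X(\omega')-X(\omega)|\geq\tfrac12\|m\alpha\|\geq\max\bigl(\psi(m),1/(4q_{n+1})\bigr).
\]
The left side is $O(e^{-u_i})$, where $i$ is the first index at which $\omega'$ and $\omega$ differ. Hence $u_i\leq w$ and $u_i\leq l_{n+1}+O(1)$. In particular $i=O(l_n)$, and \eqref{buffer} forces $u_i<d_n-l_n^{\theta_2}$. Then $b(u_i)\leq b_n=l_n-\g d_n$, so
\[
 r(u_i)\geq u_i-l_n+\g(d_n-u_i)\geq u_i-l_n+\g l_n^{\theta_2}.
\]
Since $i\log2=r(u_i)-O(l_n^{\theta_1})$, we conclude that
\begin{equation}\label{key}
 (u_i-l_n)^+\leq i\log2 .
\end{equation}

Now omit from $X(\omega')-X(\omega)$ the terms with $u_j>w$. The error is $O(e^{-w})=O(\psi(N))$. So the truncated difference lies in the set $E$ of points within $C\psi(N)$ of some $m\alpha$ with $m$ in the block.

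Consider the part of $E$ that comes from one residue class of $m$ modulo $q_n$. It consists of $O(N/q_n)$ arcs of length $O(\psi(N))$. By \eqref{cf} and Lemma \ref{free}, it lies within $O(N/(q_nq_{n+1}))=O(1/q_n)$ of the point $mp_n/q_n$. Its measure is therefore
\[
 O\Bigl(\frac N{q_n}\min\Bigl(\psi(N),\frac1{q_{n+1}}\Bigr)\Bigr)\leq\frac1{q_n}\exp\bigl(\log N-w+O(\sigma_n)\bigr)\leq\frac1{q_n}\exp\bigl(-r(w)+O(\sigma_n)\bigr).
\]
The last step uses \eqref{v2}, which gives $\log N\leq\g w+b(w)+O(\sigma_n)$. An arc of length $\rho$ meets $O(1+q_n\rho)$ of these parts.

For a given $i$ there are at most $2^{i(w)-i}$ possible truncations of $\omega'$. For each of them, condition on all the random numbers except $\xi(i,\omega_{<i})$. The truncated difference is then uniform on an arc of length $c_0e^{-u_i}$. So it lies in $E$ with probability at most
\[
 \exp\bigl((u_i-l_n)^+-r(w)+O(\sigma_n)\bigr).
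\]
By \eqref{iu} and \eqref{key}, the sum over all truncations is at most $\exp(-cl_n^{\theta_1}+O(\sigma_n))$. Next sum over the $O(l_n)$ values of $i$ and the $O(l_n)$ blocks. Since $\theta_1>\theta$, the probability that $\omega$ is bad for some block of $[q_n,q_{n+1})$ is at most $\exp(-cl_n^{\theta_1}/2)$, uniformly in $\omega$.

These bounds are summable in $n$. Choose $n_2$ so that their sum over $n\geq n_2$ is less than $1/2$. By Fubini's theorem there is a choice of $\xi$ for which the set $\Omega_0$ of sequences that are bad for no block with $n\geq n_2$ has measure at least $1/2$. Badness is an open condition on $(\xi,\omega)$, so all these sets are measurable and $\Omega_0$ is compact.
\end{proof}

\subsection{The set $K_2$}
Let $S$ be the set of resonant $n$ with $l_n\geq U$, and put
\[
 K_2=\Bigl\{\sum_{n\in S}j_n\zeta_n:\ j_n\in\Z,\ 0\leq j_n<e^{a_n}\Bigr\},\qquad K=K_1+K_2 .
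\]
The $n$-th summand is at most $e^{a_n}/q_{n+1}=e^{-d_n}$ in absolute value. Moreover,
\begin{equation}\label{sparse}
 d_{k}\geq(1+2\e)l_{n+1}>(1+2\e)d_n\qquad\text{for }n<k\text{ in }S.
\end{equation}

Let $m$ be a large integer such that all of $[m/2,2m]$ is free, and let $q_n\leq m<q_{n+1}$. Since $\zeta_k\equiv q_k\alpha\pmod1$, a difference of two points of $K_2$ has the form $m'\alpha+O(e^{-d_{n+1}})$ modulo $1$, where $m'\in\Z$ and
\[
 |m'|\leq\sum_{k\in S,\ k\leq n}q_ke^{a_k}\leq m\sum_{k\in S}e^{-\sigma_k}\leq m/2 .
\]
Here we used that $m$ is free and that $U$ is large. By \eqref{v1}, $e^{-d_{n+1}}=o(\psi(m))$. Applying Lemma \ref{random} to the free integer $m+m'$, we obtain
\begin{equation}\label{sep}
 \dist(K+m\alpha,K)\geq c\,\psi(m).
\end{equation}

\subsection{The windows}
Among the intervals $[N,L]=[2^{j^2},2^{(j+1)^2}]$, $j\geq2$, keep those for which all of $[N/2,8L]$ is free. List them in increasing order as $[N_k,L_k]$. Only $O(\log t)$ pauses begin below $2t$. Each of them causes the loss of a part of $[0,t]\setminus P$ of length $O(\sqrt t)$. So the intervals $[\log N_k,\log L_k]$ fill a part of $[0,t]$ of measure $\g v(t)+O(\sqrt t\log t)$. There are infinitely many of them, since $v(t)\geq ct$ for large $t$ by \eqref{v1}.

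Put $\beta_1=1$ and $\beta_{k+1}=10\beta_kN_k/L_k$. With $t=\log N_k$ we have $k=O(\sqrt t)$, and hence
\[
 \beta_k^{1/\g}=\exp\bigl(-v(t)+O(\sqrt t\log t)\bigr).
\]
For $N_k\leq m\leq4L_k$ we have $\log m=t+O(\sqrt t)$, so \eqref{sep} gives
\[
 \dist(K+m\alpha,K)\geq\exp\bigl(-v(t)+t^{2/3}-O(\sqrt t)\bigr)\geq\beta_k^{1/\g}
\]
when $k$ is large. By Theorem \ref{cocycle}, \emph{there is a $\g$-H\"older Besicovitch cocycle $f$ with $K\subset\D(f)$.}

\section{Hausdorff dimension of $\D(f)$}
\subsection{The lower bound}
We use the mass distribution principle in the form of \cite[Proposition 2.3]{Fa}. \emph{Let $\bar\nu$ be a finite Borel measure and $K$ a Borel set with $\bar\nu(K)>0$. If the lower limit of $\log\bar\nu(B(x,\rho))/\log\rho$ as $\rho\to0$ is at least $s$ for all $x\in K$, then $\dim_HK\geq s$. If the upper limit is at least $s$ for all $x\in K$, then $\dim_PK\geq s$.}

Choose $\omega$ according to $\nu$, and choose the $j_n$, $n\in S$, uniformly and independently. Let $\bar\nu$ be the distribution of $X(\omega)+\sum j_n\zeta_n$. Then $\bar\nu(K)\geq1/2$. Give the digit $\omega_i$ the \emph{scale} $u_i$, give the digit $j_n$ the scale $l_{n+1}$, and order the digits by scale.

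Suppose that two digit sequences first differ at a digit of scale $s$, and that they differ there by $h\geq1$. We claim that the corresponding points are at least $che^{-s}$ apart, provided that $U$ is large.
\begin{itemize}
\item If the digit is $\omega_i$, it contributes at least $e^{-s}$. By \eqref{tail}, the later binary digits contribute at most $(1-c_0)e^{-s}$. By \eqref{buffer}, the later digits $j_n$ contribute at most $e^{-s}\sum_{n\in S}\exp(-l_n^{\theta_2})$.
\item If the digit is $j_n$, it contributes at least $he^{-s}/2$. By \eqref{buffer} and \eqref{sparse}, all later digits together contribute $O(\exp(-s-l_n^{\theta_2}))$.
\end{itemize}
All the points lie in a short interval around $0$, so the claim holds on $\T$ as well.

Thus the sequences that are mapped into an open arc of length $ce^{-u}$ agree at all digits of scale at most $u$. If $u\in(d_n,l_{n+1})$ with $n\in S$, then the next digit is $j_n$, and it takes at most $2e^{l_{n+1}-u}$ of its $\lceil e^{a_n}\rceil$ values. This gives a further factor $2e^{-(u-d_n)}$. By \eqref{count}, the measure of the arc is at most
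\[
 2^{-\#\{i\in I:\,u_i\leq u\}}\,e^{-b(u)+O(1)}=\exp\bigl(-\Phi(u)+O(u^{\theta_2})\bigr).
\]
Since $\Phi(u_i)=(1-\g)u_i$ by \eqref{ui}, we get
\begin{equation}\label{lower}
 \dim_HK\geq\Delta(\alpha,\g),\qquad\dim_PK\geq1-\g .
\end{equation}

\subsection{The upper bound}
Now let $\g\in(0,1)$ and $n_0\geq2$ be arbitrary, and let $f$ be any $\g$-H\"older cocycle of average zero. Multiplying $f$ by a positive number does not change $\D^+(f)$, so we assume that its H\"older constant is at most $1/8$. Then
\begin{equation}\label{hol}
 |f^{(m)}(x)-f^{(m)}(y)|\leq\tfrac18m\|x-y\|^\g\qquad(m\geq0).
\end{equation}
By \eqref{cf}, any $q_n$ consecutive points of an orbit lie one in each arc of some partition of $\T$ into $q_n$ equal arcs. Comparing $f$ with its means on these arcs gives the familiar estimate of Denjoy--Koksma type
\begin{equation}\label{dk}
 |f^{(q_n)}|\leq\tfrac18q_n^{1-\g}.
\end{equation}
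Assume that $H=H(f,q_{n_0})$ is nonempty. Put $B_n=e^{b_n}$ and $\delta_n=e^{-d_n}$. Thus $B_n=q_n\delta_n^\g$, and $e^{a_n}=q_{n+1}\delta_n>1$ for resonant $n$.

\begin{lem}\label{growth}
For $n\geq n_0$ and $x\in H$ we have $f^{(q_n)}(x)\geq B_n$ and $q_n\delta_n\leq1/8$. In particular, $(\g,n_0)$ is admissible. If $n$ is resonant, then $m_n=q_n\lceil2q_{n+1}\delta_n\rceil$ satisfies $m_n\leq3q_nq_{n+1}\delta_n<q_{n+1}$, and
\begin{equation}\label{rise}
 f^{(m_n)}(y-m_n\alpha)\geq e^{a_n}f^{(q_n)}(x)\qquad\text{whenever }\|y-x\|\leq\delta_n .
\end{equation}
\end{lem}
\begin{proof}
We prove by induction on $n$ that $f^{(q_k)}(x)\geq B_n$ for all $k\geq n$, and obtain the other claims on the way. For $n=n_0$ this follows from the definition of $H$. Assume it for $n$. By \eqref{dk}, $(q_n\delta_n)^\g=B_nq_n^{\g-1}\leq1/8$, so $q_n\delta_n\leq1/8$. If $n$ is not resonant, then $B_{n+1}=B_n$ and the step is complete.

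Let $n$ be resonant. The bounds on $m_n$ are now clear. The left side of \eqref{rise} is the sum of the values of $f^{(q_n)}$ at the points $y-jq_n\alpha$, $1\leq j\leq\lceil2e^{a_n}\rceil$. These points lie within $4\delta_n$ of $x$. By \eqref{hol}, each value is at least $f^{(q_n)}(x)-B_n/2\geq f^{(q_n)}(x)/2$. This proves \eqref{rise}. For $k>n$ the point $y=x+q_k\alpha$ is within $\delta_n$ of $x$, and so
\[
 f^{(q_k)}(x)=f^{(q_k-m_n)}(x)+f^{(m_n)}(y-m_n\alpha)\geq0+e^{a_n}B_n=B_{n+1}.\qedhere
\]
\end{proof}

Inequality \eqref{rise} says that every close approach to $H$ is preceded by a large rise of the ergodic sums. We bound the size of $H$ by counting these rises.

\begin{lem}\label{covering}
Let $n\leq k$ be resonant, and let $p$ be the number of resonant indices in $[n,k]$. Then $\log\cN(H,\delta_n)\leq b_n+r(l_{k+1})+O(p)$.
\end{lem}
\begin{proof}
For each resonant $n$ fix a maximal set $Z_n\subset H$ whose distinct points $x,x'$ satisfy $\dist(x-x',q_n^{-1}\Z)\geq8\delta_n$. Put $W_n=\sum_{z\in Z_n}f^{(q_n)}(z)$. By maximality and \eqref{cf},
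\begin{equation}\label{net}
 H\text{ lies within }10\delta_n\text{ of }\{z+t\alpha: z\in Z_n,\ q_n\leq t<2q_n\}.
\end{equation}
For $z\in H$ and $\eta>0$ consider $\varphi(t)=f^{(t)}(z)+t\eta^\g$, which is nonnegative for integers $t\geq0$. If $x\in H$ and $\|z+t\alpha-x\|\leq\eta$, then \eqref{hol} gives
\begin{equation}\label{shadow}
\begin{aligned}
 \varphi(t+m)-\varphi(t)&\geq f^{(m)}(x)\geq0&&(m\geq0),\\
 \varphi(t)-\varphi(t-m)&\geq f^{(m)}(x-m\alpha)&&(0\leq m\leq t).
\end{aligned}
\end{equation}
If $\eta=10\delta_n$ with $n$ resonant, then \eqref{hol} and Lemma \ref{growth} give
\begin{equation}\label{total}
 \varphi(2q_n)\leq2f^{(q_n)}(z)+\tfrac18B_n+20B_n\leq23f^{(q_n)}(z).
\end{equation}

First take $z\in Z_n$ and $\eta=10\delta_n$. List the times $t\in[q_n,2q_n)$ at which $z+t\alpha$ is within $\eta$ of $H$. By \eqref{shadow}, the values of $\varphi$ along this list lie in $[0,\varphi(2q_n)]$ and increase by at least $1$ every $q_{n_0}$ entries. By \eqref{total}, the list has at most $24q_{n_0}f^{(q_n)}(z)$ entries. So \eqref{net} yields
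\begin{equation}\label{W1}
 \cN(H,\delta_n)=O(W_n).
\end{equation}

Next let $z\in H$, $\eta\leq2\delta_n$ and $Q\geq q_{n+1}$. Let $Y$ consist of those $x\in Z_n$ that are within $\eta$ of $z+t(x)\alpha$ for some integer $t(x)\in[Q,2Q)$. Distinct $x,x'\in Y$ satisfy $|t(x)-t(x')|>m_n$, since otherwise
\[
 \dist(x-x',q_n^{-1}\Z)\leq2\eta+m_n/(q_nq_{n+1})\leq7\delta_n .
\]
So the intervals $[t(x)-m_n,t(x)]\subset[0,2Q]$ are disjoint. By \eqref{shadow} and \eqref{rise}, $\varphi$ gains at least $e^{a_n}f^{(q_n)}(x)$ on such an interval, and it never falls below $\varphi(t(x))$ afterwards. Hence
\begin{equation}\label{sum}
 e^{a_n}\sum_{x\in Y}f^{(q_n)}(x)\leq\varphi(2Q).
\end{equation}

We use \eqref{sum} in two ways. If $n'>n$ is resonant, take $Q=q_{n'}$ and $\eta=10\delta_{n'}$, noting that $\eta\leq2/q_{n+1}\leq2\delta_n$. Sum over $z\in Z_{n'}$, and apply \eqref{net} and \eqref{total} to $n'$. This gives
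\begin{equation}\label{W2}
 e^{a_n}W_n\leq23W_{n'}.
\end{equation}
Alternatively, take $Q=q_{n+1}$ and $\eta=1/Q$. Then $Y=Z_n$, and \eqref{dk} gives
\begin{equation}\label{W3}
 e^{a_n}W_n\leq3q_{n+1}^{1-\g}.
\end{equation}
Combine \eqref{W1}, then \eqref{W2} along the resonant indices from $n$ to $k$, and finally \eqref{W3} for $k$. We obtain $\log\cN(H,\delta_n)\leq(1-\g)l_{k+1}-(b_{k+1}-b_n)+O(p)$, as required.
\end{proof}

Suppose now that $\g<\g_*(\alpha)$ and that $n_0$ is large, so that Lemma \ref{arith} applies. We claim that
\begin{equation}\label{upper}
 \log\cN(H,e^{-u})\leq\Phi(u)+O(\log u).
\end{equation}
The minimum of $r$ on $[u,\infty)$ is attained either at $u$, or at a point $l_{k+1}>u$ with $k$ resonant and $l_{k+1}=O(u)$. In the first case $\Phi(u)=(1-\g)u$, and Theorem \ref{general} gives \eqref{upper}. In the second case let $n\leq k$ be the least resonant index with $l_{n+1}>u$. Then $b(u)=b_n+(u-d_n)^+$ and
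\[
 \log\cN(H,e^{-u})\leq\log\cN(H,\delta_n)+(u-d_n)^++O(1).
\]
Lemma \ref{covering} gives \eqref{upper}, because $p=O(\log u)$ by Lemma \ref{arith}(ii).

The Hausdorff dimension is at most the lower box dimension, so $\dim_HH\leq\Delta(\alpha,\g)$. This holds for all large $n_0$, and also for $-f$. By \eqref{cover}, $\dim_H\D^+(f)\leq\Delta(\alpha,\g)$. If instead $\g>\g_*(\alpha)$, then all the sets $H(\pm f,q_{n_0})$ are empty by Lemma \ref{growth}, and so is $\D^+(f)$. Together with \eqref{lower}, Theorem \ref{general} and Lemma \ref{arith}(i), this proves our main result.

\begin{con}\label{main}
Let $\alpha$ be irrational and $0<\g<1$.
\begin{enumerate}
\item[(a)] If $\g>\g_*(\alpha)$, then $\D^+(f)=\emptyset$ for every $\g$-H\"older $f$ of average zero. In particular, there is no $\g$-H\"older Besicovitch cocycle.
\item[(b)] If $\g<\g_*(\alpha)$, then every $\g$-H\"older $f$ of average zero satisfies $\dim_H\D^+(f)\leq\Delta(\alpha,\g)$ and $\dim_P\D^+(f)\leq1-\g$. There is a $\g$-H\"older Besicovitch cocycle with
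\[
 \dim_H\D(f)=\Delta(\alpha,\g),\qquad\dim_P\D(f)=1-\g .
\]
Moreover, $\g_*(\alpha)-\g\leq\Delta(\alpha,\g)\leq1-\g$.
\end{enumerate}
\end{con}
The dimensions of the set $\D(f)\times\R$ of discrete points are larger by one.

\section{Diophantine type}
The \emph{type} of $\alpha$ is $\tau=\limsup l_{n+1}/l_n\in[1,\infty]$. Almost every $\alpha$ has type $1$, and the Liouville numbers are those of infinite type.

\begin{con}\label{cor}
We have $1/\tau\leq\g_*(\alpha)\leq1/\sqrt\tau$. So H\"older Besicovitch cocycles exist if and only if $\alpha$ is not a Liouville number. If $\g<1/\tau$, the maximum of $\dim_H\D(f)$ over $\g$-H\"older Besicovitch cocycles is $1-\g$. If $1/\tau<\g<1$, every such cocycle satisfies $\dim_H\D(f)\leq1-\g^2\tau<1-\g$.
\end{con}
\begin{proof}
If $\g<1/\tau$ and $n_0$ is large, then no index is resonant. So $(\g,n_0)$ is admissible and $\Phi(u)=(1-\g)u$. The upper bound for $\g_*$ follows from \eqref{type}.

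Let $\g>1/\tau$, and let $H=H(\pm f,q_{n_0})$ be nonempty, with $f$ normalized as above. Take $n\to\infty$ with $l_{n+1}/l_n\to\tau$. These $n$ are eventually resonant, since $d_n\leq l_n/\g$. Lemma \ref{covering} with $k=n$ gives
\[
 \log\cN(H,e^{-d_n})\leq d_n-\g l_{n+1}+O(1)\leq(1-\g^2\tau+o(1))\,d_n .
\]
It remains to apply \eqref{cover}.
\end{proof}

Cocycles that depend only on the first coordinate now show that, for $0<\g<1$, the bound $d-\g$ of Theorem \ref{general} is attained over almost every rotation of $\T^d$.

\begin{rem}\label{examples}
Both bounds for $\g_*$ are attained for every $\tau\in(1,\infty)$, so the type alone does not determine the answer.

Suppose first that $l_{n+1}/l_n\to\tau$, and that some $(\g,n_0)$ with $\g>1/\tau$ is admissible. Let $s=\limsup b_n/l_n\in[0,1)$. Dividing $b_{n+1}\geq(1+1/\g)b_n+l_{n+1}-l_n/\g$ by $l_n$ gives $0\geq s+(\tau-1/\g)(1-s)$, which is false. Hence $\g_*=1/\tau$.

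Suppose next that all partial quotients equal $1$, except that $l_{k_j+1}/l_{k_j}\to\tau$ along a sequence with $l_{k_j}/l_{k_{j+1}}\to0$. Let $1/\tau<\g<1/\sqrt\tau$ and let $n_0$ be large. Since $1-1/(\g\tau)<1-\g$, induction shows that only the $k_j$ are resonant, with
\[
 b_{k_j}=o(l_{k_j}),\qquad d_{k_j}\sim l_{k_j}/\g,\qquad b_{k_j+1}\sim\Bigl(1-\frac1{\g\tau}\Bigr)l_{k_j+1}.
\]
Hence $\g_*=1/\sqrt\tau$. Also $r(l_{k_j+1})\sim(1-\g^2\tau)d_{k_j}$, which gives $\Delta(\alpha,\g)=1-\g^2\tau$. So the last estimate of Conclusion \ref{cor} is sharp as well.
\end{rem}

\begin{rem}
Fix $\g\in(0,1)$. By Remark \ref{examples}, both of the following rotations have critical exponent $\g$.

If $2q_n^{1/\g}\leq q_{n+1}\leq3q_n^{1/\g}$ for large $n$, then $b_n\geq c(1+1/\g)^n$ for large $n$, whatever $n_0$ is, while $l_n=O(\g^{-n})$. By Lemma \ref{growth} there is no $\g$-H\"older Besicovitch cocycle.

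If $q_{n+1}\asymp q_n^{1/\g}\exp(-l_n^{3/4})$, then $\|m\alpha\|\geq m^{-1/\g}\exp(c(\log m)^{3/4})$ for large $m$. Theorem \ref{cocycle} with $K=\{0\}$, $N_k=2^{k^2}$, $L_k=N_{k+1}$ and $\beta_k=10^k/N_k$ gives such a cocycle.

Thus the case $\g=\g_*(\alpha)$ depends on finer arithmetic properties of $\alpha$. We leave its full description open.
\end{rem}

\begin{thebibliography}{FrLe}
\bibitem[Be]{Be} Besicovitch, A. S., \textit{A problem on topological transformations of the plane. II}. Proc. Cambridge Philos. Soc. \textbf{47} (1951), 38--45.
\bibitem[Dy]{Dy} Dymek, E., \textit{Transitive cylinder flows whose set of discrete points is of full Hausdorff dimension}. arXiv:1303.3099.
\bibitem[Fa]{Fa} Falconer, K., \textit{Techniques in fractal geometry}. John Wiley \& Sons, Chichester, 1997.
\bibitem[FrLe]{FL} Fr\k aczek, K., Lema\'nczyk, M., \textit{On the Hausdorff dimension of the set of closed orbits for a cylindrical transformation}. Nonlinearity \textbf{23} (2010), no. 10, 2393--2422.
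\bibitem[Kh]{Kh} Khinchin, A. Ya., \textit{Continued fractions}. University of Chicago Press, Chicago, 1964.
\bibitem[Ko1]{Ko1} Kochergin, A. V., \textit{Besicovitch cylindrical transformation with a H\"older function}. Math. Notes \textbf{99} (2016), no. 3, 382--389.
\bibitem[Ko2]{Ko2} Kochergin, A. V., \textit{New examples of Besicovitch transitive cylindrical cascades}. Sb. Math. \textbf{209} (2018), no. 9, 1257--1272.
\bibitem[Ko3]{Ko3} Kochergin, A. V., \textit{On the growth of Birkhoff sums over a rotation of the circle}. Mat. Zametki \textbf{113} (2023), no. 6, 836--848.
\bibitem[LeMe]{LM} Lema\'nczyk, M., Mentzen, M. K., \textit{Topological ergodicity of real cocycles over minimal rotations}. Monatsh. Math. \textbf{134} (2002), no. 3, 227--246.
\bibitem[Mo]{Mo} Moshchevitin, N., \textit{On an example by Poincar\'e and sums with Kronecker sequence}. arXiv:2310.05003.
\bibitem[PeRa]{PR} Peres, Y., Ralston, D., \textit{Heaviness in toral rotations}. arXiv:0906.4006.
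\end{thebibliography}
\end{document}
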